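\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Det}{D_{\mathrm{\acute et}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{The exact range of the six-functor formalism\\ for diamonds and v-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
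\maketitle

\begin{abstract}
We determine which maps of Artin v-stacks admit an exceptional pushforward on \'etale sheaves, and construct the six functors for all of them. The resulting class is strictly larger than the class of fine maps of \cite{GHW}. We also answer the same question for quasicompact separated maps of arbitrary small v-stacks.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Throughout, $p$ is a prime and $\Lambda$ is a nonzero commutative ring in which some integer prime to $p$ vanishes. Scholze \cite{ECoD} attaches a category $\Det(X,\Lambda)$ to every small v-stack $X$. He defines $Rf_!$ and $Rf^!$ under three hypotheses: $f$ is compactifiable, representable in locally spatial diamonds, and locally of finite dim.trg. Borrowing an abbreviation from \cite{Mann}, we call such maps \emph{fdcs}.

Gulotta, Hansen and Weinstein \cite[Theorem 1.4]{GHW} extended these functors to \emph{fine} maps between \emph{decent} v-stacks, using the methods of Liu--Zheng \cite{LZ}. Mann \cite{Mann} then treated his $\ell$-fine maps, with no decency hypothesis. General extension theorems are now available by work of Scholze \cite{Six} and Heyer--Mann \cite{HM}.

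All of these constructions enlarge the fdcs class by descent, so they inherit its finiteness hypothesis: over a geometric point, the source must be covered by diamonds of finite dim.trg. They also give only sufficient conditions. In this article we find a condition which is necessary and sufficient.

\subsection{Main results}

We work with Artin v-stacks \cite[Definition IV.1.1]{FS}, which include the decent ones \cite[Proposition 4.4]{GHW}. A \emph{chart} is a separated cohomologically smooth surjection from a locally spatial diamond. The letter $C$ denotes a complete algebraically closed nonarchimedean field of characteristic $p$, and $\Spa C$ means $\Spa(C,\OO_C)$.

\begin{defn}\label{adequate}
i. The \emph{geometric dimension} $\gdim g$ of a map $g:W\to V$ of locally spatial diamonds is the supremum of the Krull dimensions of the spaces $|W\times_V\Spa C|$, over all $C$ and all maps $\Spa C\to V$.

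ii. A map $f:X\to Y$ of Artin v-stacks is \emph{adequate} if it fits into a commutative square
\[
\xymatrix{W\ar[d]_{b}\ar[r]^{g} & V\ar[d]^{a}\\ X\ar[r]_{f} & Y}
\]
in which $a$ and $b$ are charts, and $W$ is covered by open subdiamonds on which $g$ is compactifiable of finite geometric dimension.
\end{defn}

\begin{rem}
We have $\gdim\leq\mathrm{dim.trg}$, so fine maps are adequate. The converse fails even for proper maps of affinoid perfectoid spaces. Proposition \ref{example} gives an adequate map of this kind which none of the descent procedures above can reach from the fdcs maps.
\end{rem}

Our main result has two halves.

\begin{thm}\label{existence}
Adequate maps are stable under composition, base change and passage to the diagonal, and adequacy can be tested v-locally on the target. Every adequate map $f:X\to Y$ has an exact functor $Rf_!:\Det(X,\Lambda)\to\Det(Y,\Lambda)$, with the following properties.
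\begin{enumerate}
\item[(1)] For fdcs maps, $Rf_!$ is the functor of \cite{ECoD}.
\item[(2)] There are natural isomorphisms $R(f\circ g)_!\cong Rf_!\circ Rg_!$.
\item[(3)] There are natural isomorphisms $Rf_!(A\otimes f^*B)\cong Rf_!A\otimes B$.
\item[(4)] The formation of $Rf_!$ commutes with any base change.
\item[(5)] $Rf_!$ has a right adjoint $Rf^!$.
\end{enumerate}
These data come from a homotopy coherent six-functor formalism.
\end{thm}

\begin{thm}\label{converse}
Let $E$ be a class of maps of Artin v-stacks which contains the fdcs maps and is stable under composition, base change and passage to the diagonal. If there are exact functors $Rf_!$, for $f\in E$, satisfying (1), (2), (4) and (5), then every map in $E$ is adequate. The same holds with decent v-stacks in place of Artin v-stacks.
\end{thm}

Theorem \ref{converse} assumes no coherence between the isomorphisms in (1), (2) and (4). Thus the class in Theorem \ref{existence} cannot be enlarged even at the level of triangulated categories.

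For quasicompact separated maps we can dispense with charts and with representability altogether. Write $X\overset{j}{\to}\overline X^{/Y}\overset{\overline f}{\to}Y$ for the canonical compactification of such a map $f$.

\begin{defn}
For $f:X\to Y$ quasicompact and compactifiable, let $\cd_c f$ be the supremum of all $i$ such that $H^i((\overline X^{/Y})_s,j_!F)\neq0$ for some $s:\Spa(C,C^+)\to Y$ and some \'etale sheaf of $\Lambda$-modules $F$ on $X_s$. A map is \emph{bounded} if it is quasicompact and compactifiable, and $\cd_c$ is finite after base change to any affinoid perfectoid space.
\end{defn}

\begin{thm}\label{separated}
Bounded maps of small v-stacks include the quasicompact fdcs maps and are stable under composition and base change. The functors $Rf_!=R\overline f_*\circ j_!$ satisfy (1)--(5) for them. Any other class of quasicompact separated maps with these inclusion and stability properties, carrying exact functors which satisfy (1), (2), (4) and (5), consists of bounded maps.
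\end{thm}

The main work lies in the converse statements. For a quasicompact separated map $f:X\to Y$, the argument has three stages.
\begin{enumerate}
\item[(1)] The mere existence of an extension by zero along $j$ forces $j$ to be open.
\item[(2)] After base change, $f$ has a section, and $Rf_!$ agrees with $Rf_*$ on the constant sheaf supported there. A limit argument then shows that some closed neighborhood of the diagonal in $X\times_YX$ has finite cohomological dimension over $X$.
\item[(3)] Such a neighborhood is controlled by finitely many functions on a cover of $X$. Using them as coordinates, we bound the dimension of $f$ itself. Without representability, this needs a descent argument along $\PP^1$ which uses symmetric powers.
\end{enumerate}

\subsection{Comments and conventions}

We do not give a criterion for stacky maps without charts; Corollary \ref{BG} exhibits a further obstruction there. Theorem \ref{separated} is a statement about triangulated categories, and we do not merge it with Theorem \ref{existence} into a single coherent formalism.

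The existence proofs adapt arguments of \cite[\S\S21--22]{ECoD} and \cite[\S3.1]{GHW}, and rely on \cite{HM}. That bounded maps admit $Rf_!$ will not surprise experts. Finite cohomological dimension is used as a hypothesis for Berkovich motives \cite{Berk}, and \cite{LNRZ} use $Rf_!$ on bounded below complexes for all quasicompact compactifiable maps of diamonds. The transformation $f_!\to f_*$ in Lemma \ref{key} is the one used to define cohomological properness in \cite{Mann,Six}. The comparison of a sum with a product in that lemma is familiar from \cite{Neeman}.

A \emph{sheaf} is an object of $\Det(X)=\Det(X,\Lambda)$ in degree zero. For qcqs $X$, $\cd X$ is the supremum of the degrees in which some sheaf has nonzero cohomology. \emph{Smooth} means fdcs and $\ell$-cohomologically smooth for all $\ell\neq p$. A \emph{geometric point} is a map from some $\Spa(C,C^+)$. To \emph{enlarge} it is to precompose with a surjection $\Spa(C',C'^+)\to\Spa(C,C^+)$. We use the following facts from \cite{ECoD}.

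\begin{enumerate}
\item[(F1)] $\Det(X)\subset D(X_v,\Lambda)$ consists of the complexes with \'etale cohomology sheaves, and vanishing can be tested on stalks. The v-topos is replete, so countable products are exact and Postnikov towers converge (\S14).
\item[(F2)] For qcqs $f$, the functor $Rf_*$ on $\Det^+$ is the v-pushforward and commutes with any base change (Proposition 17.6). It commutes with uniformly bounded below filtered colimits. In particular, enlarging a geometric point does not change the cohomology of a sheaf on the fiber.
\item[(F3)] On $\Det^+$, proper pushforward commutes with extension by zero from an open substack of the target (Theorem 19.2). So if $X$ is proper over $\Spa(C,C^+)$, a sheaf whose stalks vanish on the closed fiber has no cohomology.
\item[(F4)] If $X'\to X$ is quasicompact, separated and quasi-pro-\'etale, its higher direct images vanish (Remark 21.14). Hence $\cd X'\leq\cd X$.
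\item[(F5)] Canonical compactification commutes with fiber products and preserves surjections. For $f$ quasicompact and separated, $\overline f$ is proper and $j$ is a quasicompact injection which is bijective on rank one points (\S18). The map $f$ is compactifiable if and only if $j$ is open. This property is stable under composition and base change, and is v-local on the target (Proposition 22.3).
\item[(F6)] For a qcqs v-sheaf $X$, the maximal Hausdorff quotient $|X|^h$ is compact, and its points are the rank one points of $X$ (\S13).
\end{enumerate}
We identify open or closed subsets of $|X|^h$ with their preimages, which are open or closed subsheaves of $X$. The preimage of a point $x$ is denoted $X_x$. By (F2) and (F4), for $A\in\Det^+(X)$ we have
\begin{equation}\label{continuity}
H^i(X_x,A)=\colim_N H^i(N,A),
\end{equation}
where $N$ runs over the closed neighborhoods of $x$ in $|X|^h$.

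\section{Statement of main result}

\subsection{The notion of a weak formalism}

We use a strong notion of formalism for existence and a weak one for the converse. The strong one is that of \cite{HM}. A \emph{geometric setup} $(\CC,E)$ is an $\infty$-category with a class of maps which contains the isomorphisms and is stable under composition, base change and diagonals. A (presentable) \emph{six-functor formalism} is a lax symmetric monoidal functor from the correspondence operad of $(\CC,E)$ to presentable $\infty$-categories and colimit-preserving functors.

For the weak one, let $\V$ be the category of decent, of Artin, or of all small v-stacks. Each is stable under fiber products and contains the separated spatial diamonds.

\begin{defn}
A \emph{weak formalism} on $\V$ is a class $E$ of maps, stable under composition and base change, together with exact functors $f_!:\Det(X)\to\Det(Y)$ for $f:X\to Y$ in $E$, such that:
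\begin{enumerate}
\item[(W1)] every quasicompact fdcs map in $\V$ lies in $E$, and its $f_!$ is isomorphic to the functor of \cite{ECoD};
\item[(W2)] $(fg)_!\cong f_!g_!$ for composable $f,g\in E$;
\item[(W3)] $g^*f_!\cong f'_!g'^*$ whenever $f'$ is the base change of $f\in E$ along a map $g$ in $\V$, with $g'$ the other projection;
\item[(W4)] each $f_!$ commutes with direct sums.
\end{enumerate}
It is \emph{full} if $E$ also contains all fdcs maps in $\V$, and the diagonal of each member of $E$.
\end{defn}

The isomorphisms here are isomorphisms of functors, subject to no compatibilities.

\subsection{The main theorem}

\begin{thm}\label{technical}
\emph{i.} The bounded maps, with $f_!=R\overline f_*j_!$, make up a weak formalism on small v-stacks. These functors satisfy the projection formula and have right adjoints.

\emph{ii.} The categories $\Det(X)$, with their pullbacks and tensor products, underlie a six-functor formalism on small v-stacks whose class $\mathcal E$ contains all fdcs maps and all adequate maps. For fdcs maps it gives the functors of \cite{ECoD}.

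\emph{iii.} In any weak formalism, every quasicompact separated map $f\in E$ is bounded. If moreover $f$ is a map of spatial diamonds, then $\gdim f<\infty$.

\emph{iv.} In any full weak formalism on $\V$, let $f$ be a map in $\V$ between Artin v-stacks. If $f$ lies in $E$ after some surjective base change in $\V$, then $f$ is adequate.
\end{thm}

Parts i and iii give Theorem \ref{separated}, and part iv gives Theorem \ref{converse}. The formalism in ii is in particular a full weak formalism. So by iv, a map of Artin v-stacks is adequate if and only if it lies in $\mathcal E$, and this can be tested after a surjective base change. This gives Theorem \ref{existence}.

\section{Constructing the operations}

\subsection{Geometric dimension}

Let $X$ be a locally spatial diamond over $\Spa C$. A rank one point $x$ defines a subdiamond $\Spa C_x/\underline{G_x}$, where $G_x$ is a profinite group acting continuously and faithfully on $C_x$ \cite[Proposition 21.9]{ECoD}. Let $r(x)$ be the transcendence degree of the residue field of $C_x$ over that of $C$.

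Any specialization of $x$ is the image of the closed point under a quasi-pro-\'etale map $\Spa(C_x,C_x^+)\to X$, and its generalizations correspond bijectively to the points of $\Spa(C_x,C_x^+)$. Indeed, $G_x$ has finite orbits on the residue field, so comparable conjugate valuation rings are equal. In particular, quasi-pro-\'etale maps preserve the lengths of chains of specializations.

The first lemma is a variant of \cite[Proposition 21.16]{ECoD}.

\begin{lem}\label{galois}
Let a profinite group $G$ act continuously and faithfully on $C'$, fixing $C\subset C'$. Suppose that $C$ and $C'$ have the same value group, and that the residue extension $k'/k$ has transcendence degree at most $d$. Then $\cd_\ell G\leq d$ for all $\ell\neq p$.
\end{lem}

\begin{proof}
Suppose $\gamma\in G$ generates a pro-$\ell$ group and acts trivially on $k'$. Then $|\gamma^i(b)-b|<|b|$ for all $b\neq0$ and all $i$, since $b$ is a unit times an element of $C$. If $b=\gamma(a)-a$ is nonzero for some $a$, then
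\[
\gamma^{\ell^n}(a)-a=\sum_{0\leq i<\ell^n}\gamma^i(b)
\]
has absolute value $|b|$ for every $n$. This contradicts $\gamma^{\ell^n}\to1$, so $\gamma=1$.

Thus the kernel of the action on $k'$ has order prime to $\ell$. The quotient acts faithfully on $k'$ with open stabilizers, so it is the absolute Galois group of a field between $k$ and $k'$. Such a field has $\ell$-cohomological dimension at most $d$.
\end{proof}

\begin{prop}\label{lower}
Let $X$ be a locally spatial diamond over $\Spa C$.

\emph{i.} We have $\dim|X|\leq\sup_x r(x)$.

\emph{ii.} Suppose $r(x)\geq m$, and put $X'=X\times_{\Spa C}\Spa C_x$. Then $\dim|X'|\geq m$. If $X$ is spatial, then also $\cd X'\geq m$.
\end{prop}

\begin{proof}
A valuation which is trivial on a subfield has rank at most the transcendence degree over that subfield. Applied to residue fields, this gives i.

For ii, choose $t_1,\dots,t_m\in\OO_{C_x}$ whose residues are algebraically independent over the residue field of $C$. The closure $K$ of $C(t_1,\dots,t_m)$ carries the Gauss norm, so $\eta=\Spd(K,\OO_K)$ is the Gauss point of $\Aff^m_C$. Let $D\subset\Aff^m_{C_x}$ be a closed polydisc with center $t$ and radius $\rho\in|C^\times|$, $\rho<1$. On $D$ we have $|\varphi(z)-\varphi(t)|\leq\rho|\varphi(t)|$ for all $\varphi\in C[z_1,\dots,z_m]$. Hence $D\to\Aff^m_C$ factors through $\eta$.

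Put $D'=\Spa C_x\times_\eta D$, a rational subset of $\Spa C_x\times_{\Spa C}\Spa C_x$. The map $D'\to D$ is surjective and generalizing, and $D'\to X'$ is quasi-pro-\'etale. Therefore $\dim|X'|\geq\dim|D'|\geq\dim|D|=m$.

If $X$ is spatial, (F4) gives $\cd X'\geq\cd D'$. Let $G$ be the absolute Galois group of $K$. By Lemma \ref{galois}, $\cd_\ell G\leq m$ for $\ell\neq p$. The derived pushforward of $\Lambda$ along $\Spa C_x\to\eta$ is the module $I$ of continuous functions $G\to\Lambda$, as one sees by factoring through the completed algebraic closure of $K$.

Let $u:D^\circ\to D$ be the open polydisc of radius $\rho$, and let $u'$ be its pullback to $D'$. Applying (F2) to $D$ and to the closed subdiamond $D\setminus D^\circ$ gives $H^b(D,u_!I)=H^b(D',u'_!\Lambda)$. The Hochschild--Serre spectral sequence therefore reads
\[
H^a(G,H^b(D',u'_!\Lambda))\Longrightarrow H^{a+b}(D,u_!\Lambda)=H^{a+b}_c(D^\circ,\Lambda).
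\]
The abutment is nonzero in degree $2m$, and only $a\leq m$ contributes. So $\cd D'\geq m$.
\end{proof}

\begin{cor}\label{gdim}
For a map $g$ of locally spatial diamonds, $\gdim g$ is the supremum of $r(x)$ over all rank one points $x$ of all fibers over points $\Spa C$. Moreover:

\emph{i.} $\gdim g\leq\mathrm{dim.trg}\,g$, and $\gdim(g\circ g')\leq\gdim g+\gdim g'$.

\emph{ii.} $\gdim g$ does not increase under base change. It is unchanged by a base change whose image contains that of $g$.

\emph{iii.} $\gdim g$ does not increase under precomposition with a quasi-pro-\'etale map, and is unchanged if that map is surjective.

\emph{iv.} If $g$ is proper, then $\gdim g\leq\cd_cg$.
\end{cor}

\begin{proof}
The first assertion and iv follow from Proposition \ref{lower}. Residual transcendence degree is additive in towers, is unchanged by completion, and is at most the transcendence degree. This gives i. For ii, an extension of $C$ induces a surjective generalizing map on fibers, so it cannot lower their dimension. For iii, quasi-pro-\'etale maps do not change $C_x$.
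\end{proof}

We next check that Scholze's bound \cite[Theorem 22.5]{ECoD} holds with $\gdim$ in place of dim.trg.

\begin{prop}\label{upper}
Let $X$ be a separated spatial diamond of geometric dimension at most $d$ over $\Spa C$. For any $C^+$, the canonical compactification $P$ of $X$ over $\Spa(C,C^+)$ satisfies $\cd P\leq3d$.
\end{prop}

\begin{proof}
By (F2) we may enlarge $(C,C^+)$ so that $|C^\times|=\mathbf R_{>0}$. The compact space $|P|^h=|X|^h$ has cohomological dimension at most $\dim|X|\leq d$, by \cite[Lemma 3.8]{GHW}. By the Leray spectral sequence and \eqref{continuity}, it suffices to prove $\cd P_x\leq2d$ for each $x\in|P|^h$.

We have $P_x=\tilde P/\underline{G_x}$, where $\tilde P=\Spa(C_x,A)$ and $A$ is the integral closure of $C^++\mathfrak m_{C_x}$. By Lemma \ref{galois} and Hochschild--Serre, it suffices to prove $\cd\tilde P\leq d$. All local rings of $\tilde P$ equal $C_x$, so its \'etale sheaves are sheaves on $|\tilde P|$. By (F3), their cohomology can be computed on the closed fiber.

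That fiber is the spectral space of all extensions of one valuation along a field extension of transcendence degree $r(x)\leq d$. It has Krull dimension at most $d$, by Abhyankar's inequality. The cohomological dimension of a spectral space is at most its Krull dimension \cite{Scheiderer}, so we are done.
\end{proof}

\subsection{Operations for bounded maps}

\begin{proof}[Proof of Theorem \ref{technical}.i]
Quasicompact fdcs maps are bounded by Proposition \ref{upper}, and for them our formula is Scholze's definition.

Let $f:X\to Y$ be bounded. Consider $\Phi=R\overline f_{v*}j_!$, with values in $D(Y_v,\Lambda)$. Working v-locally on $Y$, we may assume $\cd_cf=d<\infty$. By (F2), $\Phi$ sends $\Det^+$ to $\Det^+$, with cohomological amplitude in $[0,d]$. Since $j_!$ is t-exact, (F1) gives
\begin{equation}\label{postnikov}
\Phi(A)=R\lim_m\Phi(\tau^{\geq-m}A)
\end{equation}
for all $A$. In each degree, the cohomology sheaves of this tower are constant from an index on which is independent of $A$. Hence $\Phi(A)$ is \'etale and equals $f_!A$. By (F2), it also follows that $f_!$ commutes with base change and direct sums. The adjoint functor theorem gives a right adjoint.

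Let $g:Y\to Z$ also be bounded. Then $\overline X^{/Y}$ is the preimage of the open subset $Y$ under the proper map $\overline X^{/Z}\to\overline Y^{/Z}$. This gives a natural map $g_!f_!\to(gf)_!$, which is an isomorphism on $\Det^+$ by (F3). The same holds after any base change, so $gf$ is bounded. The unbounded case follows from \eqref{postnikov}.

The projection formula may be checked on global sections when $Y=\Spa(C,C^+)$. Any $B\in\Det(Y)$ is an extension of a complex with zero closed stalk by a constant complex. In the first case both sides vanish, by (F3) and \eqref{postnikov}. In the second case, compatibility with sums reduces us to $B=\Lambda$.
\end{proof}

\subsection{Passing to stacks}

We use three results of Heyer--Mann.
\begin{enumerate}
\item[(H1)] \cite[Proposition 3.3.3]{HM}. Let $(\CC,E)$, $(\CC,I)$ and $(\CC,P)$ be geometric setups on an ordinary category, with $E$ the class of composites $q\circ j$ for $j\in I$ and $q\in P$. Let $D$ be a contravariant functor to symmetric monoidal $\infty$-categories. Suppose that the functors $j^*$ have left adjoints $j_!$ and the functors $q^*$ have right adjoints $q_*$, all satisfying base change and the projection formula. Suppose also that these adjoints commute with each other in cartesian squares. Then $D$ extends to correspondences, with $(qj)_!=q_*j_!$.
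\item[(H2)] \cite[Theorem 3.4.11]{HM}. Let $D$ be a six-functor formalism on $(\CC,E)$, where $\CC$ is a subcanonical site on which $D$ is a sheaf. Then $D$ extends by descent to stacks on $\CC$, for a class $E'\supset E$ with the following properties. A map lies in $E'$ if all its base changes to objects of $\CC$ do. A map lies in $E'$ if its composites with the members of a universal $!$-cover of its source do. For a map in $E'$ with target in $\CC$, the source has a universal $!$-cover on whose members the map lies in $E$.
\item[(H3)] \cite[\S4.5 and Lemma 4.7.1]{HM}. A map $f\in E'$ is \emph{suave} if the formation of $f^!$ of the unit commutes with base change along $f$. Suave maps are stable under composition and base change. Suaveness is local on the target, and local on the source for suave covers. A covering family of suave maps is a universal $!$-cover.
\end{enumerate}
We suppress cutoff cardinals. See \cite[Theorem 3.2.8]{ALM} for a parallel application of (H2) to small v-stacks.

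\begin{proof}[Proof of Theorem \ref{technical}.ii]
We start on the category of separated qcqs v-sheaves, and write $\overline X$ for the absolute canonical compactification. Let $E_1$ be the class of compactifiable maps $X\to Y$ for which the proper map $\overline X\to\overline Y$ has finite $\cd_c$. By (F5) and the Leray spectral sequence, $E_1$ is stable under base change and composition. It contains all diagonals and all quasicompact open immersions, since their compactifications are closed immersions.

Let $I$ be the class of quasicompact open immersions, and $P$ the class of proper maps in $E_1$. The factorization through $\overline X^{/Y}=\overline X\times_{\overline Y}Y$ has the form required in (H1). Maps in $P$ are bounded. So the hypotheses of (H1) hold by Theorem \ref{technical}.i and its proof, and we obtain a six-functor formalism for $E_1$.

Now let $\CC$ be the category of separated spatial diamonds with the v-topology, and let $E$ be the class of compactifiable maps of finite geometric dimension. This is a geometric setup by Corollary \ref{gdim}, and $E\subset E_1$ by Proposition \ref{upper}. Restrict to $(\CC,E)$ and apply (H2). Let $\mathcal E$ be the resulting class of maps between small v-stacks. The resulting categories are the $\infty$-categorical enhancements of $\Det$, since these satisfy v-descent \cite[\S17]{ECoD}.

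For smooth maps in $\CC$, our functors and base change maps are those of \cite{ECoD}. Such maps are therefore suave, by \cite[Proposition 23.12]{ECoD}. It follows that all quasicompact open immersions lie in $\mathcal E$ and are suave. An open subset of an object of $\CC$ is covered by quasicompact ones, and this is a universal $!$-cover by (H3). So all open immersions lie in $\mathcal E$ and are suave.

Let $g$ be either an fdcs map or a map $W\to V$ as in Definition \ref{adequate}.ii. After base change to an object of $\CC$, its source has an open cover on whose members $g$ lies in $E$. Hence $g\in\mathcal E$, and $g$ is suave if it is smooth. In particular, charts are universal $!$-covers. If $f$ is adequate, then $fb=ag\in\mathcal E$ with $b$ a chart, so $f\in\mathcal E$.

For fdcs maps, the comparison with \cite{ECoD} is proved as in \cite[Proposition 4.13]{GHW}. Base change reduces it to a target in $\CC$. There both functors are the colimit, over the quasicompact open subsets of the source, of the functors $R\overline f_*j_!$ attached to those subsets.
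\end{proof}

\section{Proving the converse}

Until the end of \S\ref{endgame}, we fix a weak formalism $E$ on $\V$.

\subsection{Compactifiability}

\begin{prop}\label{compactifiable}
Every quasicompact separated map $f:X\to Y$ in $E$ is compactifiable.
\end{prop}

\begin{proof}
Let $T\to\overline X^{/Y}$ be a map from a strictly totally disconnected space, and let $u:U\to T$ be the pullback of $j$. We must show that $u$ is open. By (F5), $|U|$ is a dense, pro-constructible, generalizing subset of $|T|$. It is therefore the intersection of its quasicompact open neighborhoods.

The map $U\to X\times_YT$ is a base change of the diagonal of $\overline f$, so it is a closed immersion. Hence $u\in E$. Put $e=u_!\Lambda\in\Det(T)=D(|T|,\Lambda)$. By (W3), $u^*e\cong\Lambda$. If $V\supset U$ is a quasicompact open subset, then $U\to V$ is a base change of $u$, so (W1) and (W2) show that $e$ is extended by zero from $V$. Thus $e$ is a sheaf which is constant on $U$ and has zero stalks elsewhere.

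Any point of $U$ has an open neighborhood $N\subset|T|$ carrying a section of $e$ which restricts to $1$ on $N\cap U$. The support of this section is $N\cap U$. So $N\cap U$ is both closed and dense in $N$, and $N\subset U$.
\end{proof}

The next lemma will handle charts which are not locally separated.

\begin{lem}\label{separate}
Let $W\to V$ be a map of spatial diamonds with compactifiable diagonal. There is a quasicompact separated \'etale surjection $W'\to W$ such that $W'\to V$ is separated.
\end{lem}

\begin{proof}
By \cite[Proposition 11.24]{ECoD}, there is a cofiltered system of quasicompact separated \'etale surjections $W_i\to W$ whose limit $\tilde W$ is affinoid perfectoid. Each $W_i$ is open in $W_i\times_WW_i$, so its diagonal over $V$ is again compactifiable. This says that the diagonal is open in its closure in $|W_i\times_VW_i|$. Its complement $\partial_i$ in that closure is therefore closed.

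Points of $\partial_i$ are represented by pairs of distinct maps $\Spa(C,C^+)\to W_i$ over $V$ which agree on $\Spa C$. The transition maps are separated, so they preserve the sets $\partial_i$. If all $\partial_i$ were nonempty, their limit would be nonempty, by compactness in the constructible topology. This would give two distinct maps $\Spa(C,C^+)\to\tilde W$ agreeing on $\Spa C$, which is impossible for an affinoid. So some $\partial_i$ is empty, and we take $W'=W_i$.
\end{proof}

\subsection{Tubes around the diagonal}

The following lemma is the source of all our dimension bounds.

\begin{lem}\label{key}
Let $T$ be strictly totally disconnected. Let $h:X\to T$ be a qcqs map in $E$ whose diagonal $\Delta$ is proper and quasi-pro-\'etale, and let $\sigma$ be a section of $h$. Let $i_\alpha:Z_\alpha\to X$ be a cofiltered system of proper quasi-pro-\'etale maps through which $\sigma$ factors compatibly, and assume that $\colim i_{\alpha*}\Lambda=\sigma_*\Lambda$. Then $\cd Z_\alpha<\infty$ for some $\alpha$.
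\end{lem}

\begin{proof}
\emph{Step 1: comparing $h_!$ with $Rh_*$.} Let $p_1,p_2$ be the projections of $X\times_TX$, and put $\tau=(\id,\sigma h):X\to X\times_TX$. The section $\sigma$ is the base change of $\Delta$ along $\tau$. So (W1) and (W2) give $p_{2!}\Delta_*\cong\id$ and $h_!\sigma_*\cong\id$. The unit $\phi_A:p_1^*A\to\Delta_*A$ now induces a natural map
\[
\epsilon_A:h^*h_!A\cong p_{2!}p_1^*A\longrightarrow p_{2!}\Delta_*A\cong A.
\]
Let $\nu_A:h_!A\to Rh_*A$ be its adjoint.

We claim that $\nu_A$ is an isomorphism for $A=\sigma_*\Lambda$. By (W3), $\sigma^*p_{2!}\cong h_!\tau^*$, so the arrow $\sigma^*\epsilon_A$ is isomorphic to $h_!(\tau^*\phi_A)$. By (F2), $\tau^*\phi_A$ is the unit $A\to\sigma_*\sigma^*A$, which is split injective for this $A$. Since $\sigma^*\epsilon_A$ factors through $\nu_A$, the map $\nu_A$ is split injective too. Its source and target are both isomorphic to $\Lambda_T$, whose endomorphism ring is commutative. The claim follows.

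\emph{Step 2: lifting the unit.} Write $H_c^n(A)=H^n(T,h_!A)$. This cohomological functor commutes with direct sums, by (W4) and the choice of $T$.

It therefore commutes with filtered colimits of sheaves $F_\alpha$. To see this, resolve $\colim F_\alpha$ by the complex with $\bigoplus_{\alpha_0\leq\dots\leq\alpha_q}F_{\alpha_0}$ in degree $-q$. This complex is the homotopy colimit of its stupid truncations, so we obtain a convergent spectral sequence. Its second page consists of the derived colimits of the $H_c^n(F_\alpha)$, and the higher ones vanish.

Ordinary cohomology also commutes with filtered colimits, by (F2). So Step 1 provides an index $\alpha$ and a class $e\in H^0_c(i_*\Lambda)$ with $\nu(e)=1\in H^0(Z,\Lambda)$, where $i=i_\alpha$ and $Z=Z_\alpha$.

\emph{Step 3: bounding the dimension.} Suppose $\cd Z=\infty$. Choose integers $d_1<d_2<\cdots$, sheaves $F_m$ on $Z$, and nonzero classes $a_m\in H^{d_m}(Z,F_m)$. By (F4) each $Ri_*F_m$ is a sheaf, so by (F1)
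\[
A:=\bigoplus_m i_*F_m[d_m]=\prod_m i_*F_m[d_m].
\]
The maps $i_*(a_m)$ therefore assemble to a map $a:i_*\Lambda\to A$. The class $a(e)$ lies in $H^0_c(A)=\bigoplus_m H_c^{d_m}(i_*F_m)$, so its $m$th component vanishes for large $m$. But $\nu$ is natural and $\nu(e)=1$, so $\nu$ sends that component to $a_m$. This is a contradiction.
\end{proof}

As a first application, the charts in Definition \ref{adequate} cannot be replaced by profinite covers.

\begin{cor}\label{BG}
Let $G$ be a profinite group such that $[\Spa C/\underline G]\to\Spa C$ lies in $E$. Then some open subgroup of $G$ has finite $\ell$-cohomological dimension for each prime $\ell\notin\Lambda^\times$.
\end{cor}

\begin{proof}
Apply Lemma \ref{key} to the stacks $[\Spa C/\underline K]$, for $K\subset G$ open. Their cohomology is the continuous cohomology of $K$. Finally, any discrete $\mathbf F_\ell[K]$-module $M$ is a summand of $M\otimes\Lambda/\ell$.
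\end{proof}

From here through \S\ref{general}, let $Y$ be strictly totally disconnected and let $f:X\to Y$ be a quasicompact separated map in $E$. Put $P=\overline X^{/Y}$. By Proposition \ref{compactifiable}, $X$ is open in $P$.

\begin{defn}
A \emph{tube} is a closed neighborhood $Z$ of the diagonal in $|P\times_YP|^h$. For a map $T\to P$, we write $Z_T\subset P\times_YT$ for the pullback of $Z$ in the second variable. It is proper over $T$.
\end{defn}

\begin{prop}\label{tube}
There is a tube $Z$ with $Z_X\subset X\times_YX$ and $\cd_c(Z_X\to X)<\infty$.
\end{prop}

\begin{proof}
The intersection of all tubes is the diagonal, and $|P\times_YX|$ is quasicompact. So all sufficiently small tubes satisfy the first condition, and we consider only these.

Suppose none satisfies the second. For each pair $\lambda=(Z,m)$ with $m\in\mathbf N$, choose a geometric point $s_\lambda=\Spa(C_\lambda,C_\lambda^+)\to X$ with $\cd Z_{s_\lambda}\geq m$. After enlarging these points, we may lift them all to one affinoid perfectoid cover $\Spa(R,R^+)\to X$. Let $\varpi\in R^+$ be a pseudouniformizer, and give $B=\prod_\lambda C_\lambda^+$ the $\varpi$-adic topology. Then $\Spa(B[1/\varpi],B)$ is an affinoid perfectoid space over $X$ which contains each $s_\lambda$ as an open and closed subspace.

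Let $T$ be a strictly totally disconnected pro-\'etale cover of this space. Each $s_\lambda$ lifts to a pro-\'etale map $s_\lambda\to T$. By (F4), $\cd Z_T=\infty$ for every tube $Z$. But the $Z_T$ are closed in $X\times_YT$, and their intersection is the graph of $T\to X$. This contradicts Lemma \ref{key} for $X\times_YT\to T$.
\end{proof}

Fix such a tube $Z$, and put $d=\cd_c(Z_X\to X)$.

\begin{lem}\label{coordinates}
For any affinoid perfectoid $T\to P$, there is a map $g:T\to\Aff^m_Y$ over $Y$ such that $T\times_{\Aff^m_Y}T$ maps into the interior of $Z$.
\end{lem}

\begin{proof}
As $g$ runs over finite families of functions on $T$, the closed subsets $|T\times_{\Aff^m_Y}T|^h$ of the compact space $|T\times_YT|^h$ decrease to the diagonal. The preimage of the interior of $Z$ is an open neighborhood of the diagonal, so it contains one of them.
\end{proof}

\begin{prop}\label{finitegdim}
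If $X$ is a spatial diamond, then $\gdim f<\infty$.
\end{prop}

\begin{proof}
Take an affinoid perfectoid quasi-pro-\'etale cover $T\to X$, and let $g$ be as in Lemma \ref{coordinates}. We apply the parts of Corollary \ref{gdim} in turn. By iv, $Z_T\to T$ has geometric dimension at most $d$. The map $T\times_{\Aff^m_Y}T\to Z_T$ is quasi-pro-\'etale, so iii gives the same bound for $T\times_{\Aff^m_Y}T\to T$. Then ii gives $\gdim g\leq d$. Finally, iii and i give $\gdim f=\gdim(T\to Y)\leq d+m$.
\end{proof}

\subsection{Removing representability}\label{general}

In this section we prove that $\cd_cf<\infty$ in general. It is needed only for Theorem \ref{separated}. The coordinates of Lemma \ref{coordinates} will give a cover of $X$ of finite cohomological dimension. That alone is not enough, as the Cantor set covers the Hilbert cube. We will exploit the fact that the cover has interior points in every fiber of $P\times(\PP^1)^m\to P$.

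\begin{lem}\label{discs}
Let $S$ be a separated qcqs v-sheaf over $Y$, and let $t=\Spa C'\to S$ be a point over $x\in|S|^h$. Let $U\subset|S\times\PP^1|^h$ be an open subset which meets the fiber over $x$. Then there is a subset $V\subset U$ of that fiber whose preimage in $|\PP^1_{C'}|^h$ is a nonempty finite disjoint union of open discs in $\Aff^1_{C'}$, all of the same radius.
\end{lem}

\begin{proof}
Let $C\subset C'$ be the completed residue field of $Y$ at the image of $t$. It is algebraically closed, and we normalize absolute values on it. The relation $R=t\times_St$ is closed in $t\times_{\Spa C}t$, so it is a spatial diamond. Let $R^0$ be its connected component containing the diagonal, and let $U_t$ be the preimage of $U$ in the Berkovich line over $C'$.

Choose $a\in C'$ lying in $U_t$, with pullbacks $a_1,a_2$ to $R$. The first projection and the function $a_2$ define a map $\psi:R\to\Aff^1_{C'}$. It lands in $U_t$, since its points have the same image as $a$ in $|S\times\PP^1|^h$. Let $\delta$ be the maximum of $|a_1-a_2|$ on $|R^0|^h$.

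The connected set $\psi(|R^0|^h)$ contains $a$ and a point where $|z-a|=\delta$. So it contains the Gauss point of the closed disc with center $a$ and radius $\delta$ (which is $a$ itself if $\delta=0$). As $U_t$ is open, it contains an annulus $\delta<|z-a|<\delta'$. Pick $c\in C$ with $r=|c|\in(\delta,\delta')$. Replace $a$ by $a+c$ and change $\psi$ accordingly. This does not change $a_1-a_2$, and now $U_t$ contains the open disc $D$ with center $a$ and radius $r>\delta$. Let $V\subset U$ be the image of $D$.

We claim that every $y\in\psi(|R|^h)$ lies in an open disc of radius $r$ with center in $C'$. Say $y$ comes from the component $R'$ of $R$. The product $R'\times_tR'$, formed using the first projections, is connected by (F2). The second projections map it to $R$, and the image meets the diagonal, so it lies in $R^0$. Hence any two elements $z_0,z_1$ of an extension of $C'$ which both induce $y$ satisfy $|z_0-z_1|\leq\delta$. On the other hand, put $\rho=\inf_{b\in C'}|z_0-b|$. Every $z_1$ with $|z_1-z_0|<\rho$ induces $y$, because $|z_1-b|=|z_0-b|$ for all $b\in C'$. So $\rho\leq\delta<r$, proving the claim.

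By compactness, $\psi(|R|^h)$ is covered by finitely many disjoint open discs $D_1,\dots,D_k$ of radius $r$, each of which it meets. A point over $t$ maps to $V$ exactly when, after a field extension, it lies at distance less than $r$ from a point in the image of $\psi$. Since extensions of $C'$ can be amalgamated, this happens exactly on $D_1\cup\dots\cup D_k$.
\end{proof}

\begin{defn}
Let $Q$ be a finite product of projective spaces over $Y$. A closed subset $W\subset|P\times_YQ|^h$ is \emph{thin} if there is an integer $n$ with the following property. For every geometric point $s$ of $Q$, and every sheaf $F$ on $W_s\subset P_s$ with zero stalks outside $X_s$, we have $H^i(W_s,F)=0$ for $i>n$.
\end{defn}

Closed subsets of thin sets are thin. So are finite unions of thin sets, by Mayer--Vietoris.

\begin{lem}\label{thin}
Put $S=P\times_YQ$. If a point of $|S\times\PP^1|^h$ has a thin neighborhood $W$, then so does its image $x\in|S|^h$.
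\end{lem}

\begin{proof}
Let $n$ be a bound for $W$, and let $U$ be its interior. Choose $t$ over $x$, and take $V$ and discs $D_1,\dots,D_k$ of radius $r$ as in Lemma \ref{discs}.

View $\PP^k$ as the space of effective divisors of degree $k$ on $\PP^1$. Let $W'$ and $U'$ be the loci in $|S\times\PP^k|^h$ of divisors all of whose points lie in $W$ and in $U$, respectively. The surjection from $|S\times(\PP^1)^k|^h$ is a quotient map, so $W'$ is closed and $U'$ is open. The fiber of $W'$ at a geometric point $(s,z_1+\dots+z_k)$ is the intersection of the fibers of $W$ at the points $(s,z_i)$. So $W'$ is thin, with the same bound $n$.

Let $B\subset|S_x\times\PP^k|^h$ consist of the divisors $z_1+\dots+z_k$ with all $z_i\in V$ and $|z_i-z_j|\geq r$ for $i\neq j$. Its preimage over $t$ is the image of the open immersion $D_1\times\dots\times D_k\to\PP^k_{C'}$. Hence $B$ is open in $|S_x\times\PP^k|^h$ and contained in $U'$. After enlargement, every geometric fiber of $B\to S_x$ is an open polydisc.

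The map $q:U'\to S$ is smooth. Using the functors of \cite{ECoD}, form the bounded complex $K=Rq_!Rq^!\Lambda$ and its trace $K\to\Lambda$. Both commute with base change. The corresponding trace for $B\to S_x$ is an isomorphism, since the fibers are open polydiscs, and it factors through $K|_{S_x}$. So $K\to\Lambda$ has a section over $S_x$. By \eqref{continuity}, it has a section over a closed neighborhood $N$ of $x$.

We check that $N$ is thin. Let $s$ be a geometric point of $Q$, and let $F$ be a sheaf on $N_s$ with zero stalks outside $X_s$. Then $F$ is a summand of $F\otimes K$. Since $Rq^!\Lambda\cong\Lambda(k)[2k]$, the projection formula shows that $H^i(N_s,F)$ is a summand of $H^{i+2k}(N_s\times\PP^k,F')$, where $F'$ is the extension by zero of $q^*F(k)$. As $W'$ is thin, the direct images of $F'$ on $\PP^k_s$ vanish above degree $n$. Also $\cd\PP^k_s\leq3k$ by Proposition \ref{upper}. Hence $H^i(N_s,F)=0$ for $i>n+k$.
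\end{proof}

\begin{prop}\label{finitecd}
We have $\cd_cf<\infty$.
\end{prop}

\begin{proof}
Choose an affinoid perfectoid cover $T\to P$ and a map $g$ as in Lemma \ref{coordinates}. Put $Q=(\PP^1_Y)^m$, and let $W_0$ be the image of $|T|^h$ in $|P\times_YQ|^h$. Then $W_0\times_QW_0$ maps into the interior of $Z$. By compactness, $W\times_QW$ maps into $Z$ for some closed neighborhood $W$ of $W_0$.

We claim that $W$ is thin. Let $s$ and $F$ be as in the definition. If $W_s\cap X_s$ has no point over the closed point of $s$, then $F$ has no cohomology, by (F3). Otherwise, after enlarging $s$, there is a section $\xi:s\to W_s\cap X_s$. By the choice of $W$, the fiber $W_s$ is then closed in $Z_\xi$. So $\cd W_s\leq d$, proving the claim.

The set $W_0$ surjects onto $|P|^h$. Applying Lemma \ref{thin} $m$ times, we find that every point of $|P|^h$ has a thin neighborhood. By compactness $|P|^h$ is thin, which is the assertion.
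\end{proof}

\subsection{Endgame}\label{endgame}

Propositions \ref{compactifiable}, \ref{finitegdim} and \ref{finitecd} prove Theorem \ref{technical}.iii, since its conclusions can be checked after base change to strictly totally disconnected spaces.

\begin{proof}[Proof of Theorem \ref{technical}.iv]
Let $f:X\to Y$ be a map of Artin v-stacks whose base change along a surjection $Y'\to Y$ lies in $E$. Choose charts $V\to Y$ and $W\to X\times_YV$ in $\V$. Passing to open covers, we may assume that $V=\coprod V_j$ and $W=\coprod W_i$ are disjoint unions of spatial diamonds, and that each $W_i$ maps into a single $V_j$.

Fix one of the maps $g:W_i\to V_j$. Choose a surjection $S\to V_j$ from a strictly totally disconnected space such that $S\to Y$ lifts to $Y'$. The base change $g_S$ is a smooth map followed by $X\times_YS\to S$, so it lies in $E$. Its diagonal lies in $E$ by fullness. This diagonal is a quasicompact injection, so it is compactifiable by Proposition \ref{compactifiable}. By (F5), the diagonal of $g$ is compactifiable.

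Lemma \ref{separate} now gives a quasicompact separated \'etale cover $W_i'\to W_i$ such that $g':W_i'\to V_j$ is separated. Again $g'_S\in E$. By Propositions \ref{compactifiable} and \ref{finitegdim}, $g'_S$ is compactifiable of finite geometric dimension. So is $g'$, by (F5) and Corollary \ref{gdim}.ii. The charts $\coprod W_i'\to X$ and $V\to Y$ show that $f$ is adequate.
\end{proof}

\subsection{An adequate map which is not fine}

Let $C$ be the completed algebraic closure of $\mathbf F_p(\!(\varpi)\!)$. Call an extension of $C$ \emph{simple} if it is the completion of an algebraic closure of $C(s)$, for some $s$ and some extension of the absolute value. A simple extension has a countable dense subset.

Matignon and Reversat \cite{MR} discovered that fields of this kind can be properly nested; see also \cite{KT}. Temkin \cite{Temkin} used this to build an extension of topological transcendence degree one which is not the completed algebraic closure of a finitely generated one. We need a field which does not even embed into such a completion, so we continue the nesting transfinitely.

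\begin{lem}\label{nest}
Let $M\neq C$ be the completion of the union of an increasing sequence of simple extensions of $C$. Then $M$ is properly contained in a simple extension of $C$.
\end{lem}

\begin{proof}
Fix a spherically complete algebraically closed field $\Omega\supsetneq M$. We first prove the following claim. \emph{Given $a,b\in M$ and real numbers $r>r'>0$ and $\varepsilon>0$, there is $a'\in M$ with $|a'-a|\leq r$ such that, for every $s\in\Omega\setminus C$ with $|s-a'|\leq r'$, the element $b$ lies within $\varepsilon$ of the algebraic closure of $C(s)$.}

After moving $a$ and $b$ slightly, we may assume that they lie in a one-variable function field over $C$ inside $M$. Choose a separating element $u$ of this field with $|u|\leq1$. The implicit function theorem gives analytic functions $\alpha,\beta$ on a closed disc $B\subset\Omega$ with center $u$ and radius $\rho$, such that $\alpha(u)=a$, $\beta(u)=b$, and $\alpha(v),\beta(v)$ are algebraic over $C(v)$ for all $v\in B$. Shrink $\rho$ so that $|\alpha-a|\leq r'$ and $|\beta-b|\leq\varepsilon$ on $B$.

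Choose $c\in C$ with $r'<|c|\leq r$, and a power $q$ of $p$ with $(r'/|c|)^q<\rho$. Put $a'=a+cu^{1/q}$. For $|s-a'|\leq r'$, the analytic function $\theta(v)=((s-\alpha(v))/c)^q$ satisfies
\[
|\theta(v)-u|=\left|\frac{(s-a')+(a-\alpha(v))}{c}\right|^q\leq(r'/|c|)^q.
\]
So $\theta$ maps $B$ into a strictly smaller disc. It is therefore a contraction, and has a fixed point $v$. Then $s=\alpha(v)+cv^{1/q}$ is algebraic over $C(v)$. If $s\notin C$, it follows that $v$ and $\beta(v)$ are algebraic over $C(s)$. This proves the claim.

Now choose a sequence $(b_n)_{n\geq1}$ which lists each element of a countable dense subset of $M$ infinitely often. Put $r_n=1+1/n$ and $a_1=0$. Obtain $a_{n+1}$ by applying the claim to $(a_n,b_n,r_n,r_{n+1},1/n)$. The closed discs in $\Omega$ with center $a_n$ and radius $r_n$ are nested. Their intersection is nonempty and stable under translation by $\OO_\Omega$, so it contains some $s\notin M$. The simple extension generated by $s$ contains every $b_n$, and hence contains $M$.
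\end{proof}

\begin{prop}\label{example}
There is a nonempty affinoid perfectoid space $X$ and a proper map $f:X\to\Spa C$ with $\gdim f\leq1$, such that no nonempty diamond of finite dim.trg over $\Spa C$ maps to $X$ over $\Spa C$.
\end{prop}

\begin{proof}
Start from a simple extension $L_0\neq C$. Lemma \ref{nest} and transfinite induction give a strictly increasing chain of simple extensions $(L_\alpha)_{\alpha<\omega_1}$. Any countable subset of the union $L$ lies in some $L_\alpha$. So $L$ is complete and algebraically closed, and has no countable dense subset. Let $X=\Spa(L,\OO_C+\mathfrak m_L)$, the canonical compactification of $\Spa L$ over $\Spa C$.

Let $C_1$ be an extension of $C$, and let $x$ be a rank one point of $X\times_{\Spa C}\Spa C_1$. Then $C_x$ is the completion of the increasing union of the simple extensions of $C_1$ generated by the $L_\alpha$. Each of these has residual transcendence degree at most one over $C_1$. So $r(x)\leq1$, and $\gdim f\leq1$.

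A nonempty diamond of finite dim.trg over $\Spa C$ has a point with values in the completed algebraic closure of a finitely generated extension of $C$. Such a field has a countable dense subset, so it cannot contain $L$.
\end{proof}

Thus $f$ is an adequate map between decent v-stacks. It is not fine, nor is it $\ell$-fine in the sense of \cite{Mann}. By the last property in (H2), it also lies outside the class which (H2) produces from the fdcs maps.

\end{document}
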